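\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\ff}{\mathsf f}
\newcommand{\qq}{\mathsf q}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\As}{As}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
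\title[Doubling integrals for covers of unitary groups]{Twisted doubling integrals for arbitrary Brylinski-Deligne extensions of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Eulerian twisted doubling integrals for every Brylinski-Deligne extension of a unitary group, removing the decomposability assumption from a theorem of Cai. We compute the unramified integrals at split and inert places, and so identify the Euler product as a tensor product $L$-function. For rank one twists of hermitian spaces over a field, we also construct the inducing data. This gives an unconditional integral representation of the standard $L$-function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The doubling method needs no Whittaker model, and this makes it suitable for covering groups. Cai \cite{Cai} set up its twisted form for Brylinski-Deligne (BD) extensions of connected classical groups and unfolded the integrals to Euler products. He had to leave out the covers of unitary groups whose quadratic form is not decomposable, and he left the evaluation of the Euler products open. In this paper we treat all covers of unitary groups and evaluate the product.

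\subsection{Covers of unitary groups}
Let $F$ be a number field containing $\mu_n$, and let $E/F$ be a quadratic extension. Let $D$ be a central division algebra over $E$ with an involution of the second kind, and let $W$ be a hermitian space of rank $m$ over $D$. The group $\bG=\bU(W)$ becomes $\GL_r$ over a separable closure $F_s$. The quadratic form $Q$ of a BD extension $\ov{\bG}$ is given on $Y=\Z^r$ by two integers $a\equiv b \pmod 2$:
\[
B_Q(y,y')=a\sum_i y_iy_i'+b\,\sigma(y)\sigma(y'),\qquad \sigma(y)=\sum_i y_i .
\]
We call $(a,b)$ the invariants of $\ov{\bG}$. If $r=1$ we take $b=0$. Put $\ell=n/\gcd(n,a)$; this is the integer $n_Q$ of \cite{Cai}.

The form is decomposable when $b=0$, which forces $a$ to be even. The basic case $a=1$, whose components at split places are Kazhdan-Patterson covers, is therefore never decomposable. If $F$ has a real place, then $n\le2$ and every decomposable cover splits over $\mathrm{SU}(W)(\A)$.

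\subsection{The doubling integrals}
The method is due to Piatetski-Shapiro and Rallis \cite{PSR87}. Twists of higher rank were introduced in \cite{CFGK19} and described uniformly in \cite{Cai21}. Kaplan \cite{Kap19} treated covers of symplectic groups. Assuming $\mu_{2n}\subset F$, he computed the unramified integrals, including those for a decomposable cover of $\GL_r$. Related computations for covers of $\GL_r$ appear in \cite{BF99,Suz98,Gin19}.

The obstacles for $b\neq0$ are listed in \cite{Cai} Remark 8.9. The two copies of $G$ do not commute in the cover of the doubled group, so there is no tensor product $\pi^\vee\boxtimes\pi$ to integrate, and the diagonal need not split. That remark suggests using a metaplectic tensor product, as in \cite{Mez04,Tak16}. We build one from theta functions in the determinants, and we prove that its diagonal period is nonzero and factorizable.

\subsection{Main results}
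Fix $k\ge1$ and put $N=k\ell$. Let $H$ be the doubled group, of rank $2Nm$ over $D$. It comes with a Siegel Levi subgroup $M\simeq\GL_{Nm}(D)$, a homomorphism $\iota:G\times G\to H$, and a unipotent subgroup $U^\bullet$ with a character $\psi$. In Section \ref{sec:variables} we attach to $\ov{\bG}$ a cover $\ov H$, whose pullback by $\iota$ is denoted $\ov{G\times G}$.

Let $\pi$ be an irreducible $\epsilon$-genuine cuspidal representation of $\ov G(\A)$. Multiplying by theta functions in $\det g$, we pass to a cuspidal representation $\pi_0$ of a cover $\ov G_0$ with invariants $(a,0)$ or $(a,a)$. We call $\pi_0$ a \emph{companion} of $\pi$. The dual group of $\ov G$ does not always have a standard representation. Whenever it does, for example if $\gcd(n,a)$ divides $b$, one can choose $\pi_0$ so that its Satake parameters are those of $\pi$ twisted by a Hecke character (Proposition \ref{prop:companion}).

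As in \cite{Cai}, the Eisenstein series $E(\phi^{(s)})$ is induced from a degenerate representation $\theta$ of $\ov M(\A)$. There $\theta$ is of type $(N,m)_D$, which includes a uniqueness condition at every place. We say that $\theta$ is \emph{weakly} of this type if the local conditions hold at almost all places (Definition \ref{def:type}).

\begin{Thm}\label{thm:main}
Let $\ov{\bG}$ be any BD extension of $\bU(W)$, and let $\pi$ and $\pi_0$ be as above. Let $\theta$ be $\epsilon^{-1}$-genuine and weakly of type $(N,m)_D$. There is an irreducible cuspidal representation $\Pi$ of $\ov{G\times G}(\A)$, constructed from $\pi_0^\vee$ and $\pi_0$, such that the integrals
\[
Z(\Xi,\phi^{(s)})=\int\limits_{[G\times G]}\Xi(g)\int\limits_{[U^\bullet]}E(\phi^{(s)})(ug)\,\psi(u)\,du\,dg,\qquad \Xi\in\Pi,
\]
have the following properties for $\Re s\gg0$.
\begin{enumerate}
\item They satisfy the global identity \eqref{eq:identity} and do not vanish identically.
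\item If $\theta$ is of type $(N,m)_D$, then for decomposable data they are products of local integrals over all places.
\item If the data are unramified outside a sufficiently large finite set $S$, then
\[
Z(\Xi,\phi^{(s)})=Z_S(\Xi,\phi^{(s)})\cdot
\frac{L^S(\ell s+\frac12,\pi_0\times\theta)}{\prod_{j=1}^{\ell r}L^S(2\ell s+j,\theta,\As^{(-1)^{\ell r-j}})},
\]
where $Z_S$ is the unfolded integral over the places in $S$.
\end{enumerate}
\end{Thm}

The $L$-functions are defined in Section \ref{sec:factors}. The numerator has degree $rk$ over $E$. We assume nothing about the Satake parameters of $\theta$, since their shape is forced by the type (Proposition \ref{prop:type}). Parts (1) and (2) extend the main result of \cite{Cai} to the excluded covers. To our knowledge, the inert factors in (3) had not been computed for $\ell>1$, even for decomposable covers.

\begin{Thm}\label{thm:theta}
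If $D=E$ and $k=1$, then a representation $\theta$ weakly of type $(\ell,m)_D$ exists, for every $\ov{\bG}$ and every $n$. Thus parts (1) and (3) of Theorem \ref{thm:main} are unconditional in this case.
\end{Thm}

For $k\ge2$ or $D\ne E$ we do not construct $\theta$. Its existence remains an input, as it is in \cite{Cai}.

\subsection{Structure of this paper}
Sections \ref{sec:BD} and \ref{sec:variables} introduce the covers and the doubling data. Section \ref{sec:degenerate} determines the unramified degenerate representations. Theorem \ref{thm:main} is proved in Section \ref{sec:global}, except for the unramified computation, which occupies Section \ref{sec:unramified}. Section \ref{sec:L} compares $\pi_0$ with $\pi$ and proves Theorem \ref{thm:theta}.

\subsection{Notation}
\begin{itemize}
\item $\epsilon:\mu_n\to\C^\times$ is a fixed embedding, and $[G]=G(F)\bs G(\A)$.
\item $\bG'=\mathbf{SU}(W)$, and $\det:\bG\to\bU_1$ is the reduced norm.
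\item Baer sums are written additively. A bar over a subgroup denotes its preimage in the cover.
\item Rational points, unipotent subgroups, and integral points at almost all places are identified with their canonical lifts (\cite{Cai} Section 3).
\end{itemize}

\section{Brylinski-Deligne extensions of unitary groups}\label{sec:BD}

\subsection{Some structural facts}
We use the following results of \cite{BD01}, for reductive groups with simply connected derived group.
\begin{enumerate}[(a)]
\item Over $F_s$, each Weyl invariant $Q$ comes from an extension by $\mathbf K_2$. It is unique up to isomorphism, and its automorphism group is $\Hom(Y/Y^{sc},F_s^\times)$. Extensions satisfy Galois descent.
\item If $y$ is an $F_v$-rational cocharacter of a torus $T$, then in the $n$-fold cover
\[
[y(u),t]=\bigl(u,B_Q(y,\cdot)(t)\bigr)_n,\qquad u\in F_v^\times,\ t\in T(F_v).
\]
\end{enumerate}
In (b) the torus need not be split. Indeed, $u\mapsto[y(u),t]$ comes from an element of $\Hom(\mathbf G_m,\mathbf K_2)=F_v^\times$, which may be computed over a splitting field.

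By (a), extensions of simply connected groups are rigid. Also, extensions with $Q=0$ are classified by $H^1(F,\Hom(Y/Y^{sc},F_s^\times))$. Hence an extension of a product is determined by its quadratic form and its restrictions to the factors.

\subsection{Commutators and extension to larger groups}
Pull back the extension of $\mathbf{SU}_3$ with $Q(\alpha^\vee)=1$ along the map $(z_1,z_2)\mapsto\mathrm{diag}(z_1,z_2,z_1^{-1}z_2^{-1})$. This gives an extension of $\bU_1\times\bU_1$ with form $y_1^2+y_1y_2+y_2^2$. Let $\ov{\bU}$ be its restriction to the first factor. Let $\beta(z_1,z_2)\in\mu_n$ be the commutator of the two factors in the local or adelic cover. It is bimultiplicative.

\begin{Lem}\label{lem:beta}
Consider an extension of a product of two unitary groups with $B_Q(y_1,y_2)=j\,\sigma(y_1)\sigma(y_2)$ for cocharacters $y_1,y_2$ of the two factors. Then the commutator of the factors is $\beta(\det g_1,\det g_2)^j$.
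\end{Lem}
\begin{proof}
Subtract $j$ times the pullback by $\det\times\det$ of the extension above. The cross term disappears, so the difference is the sum of its restrictions to the factors. In such a sum the factors commute.
\end{proof}

\begin{Lem}\label{lem:extend}
Let $W$ be a nondegenerate subspace of a hermitian space $W_1$. Every extension of $\bU(W)$ is the restriction of an extension of $\bU(W_1)$ with the same invariants.
\end{Lem}
\begin{proof}
Over $F_s$ this follows from (a). Both groups have $Y/Y^{sc}=\Z$, so restriction is bijective on isomorphisms between extensions with the given invariants. The descent datum on the smaller group therefore lifts uniquely to the larger one.
\end{proof}

\subsection{Companions}
Let $e\in\{0,1\}$ be congruent to $a$ modulo $2$. Put
\[
\ov{\mathbf C}=\tfrac{ea-b}{2}\,\ov{\bU},\qquad \ov{\bG}_0=\ov{\bG}+{\det}^*\ov{\mathbf C}.
\]
The invariants of $\ov{\bG}_0$ are $(a,ea)$. If $\xi\in\pi$ and $\vartheta$ is an $\epsilon$-genuine automorphic form on $\ov C(\A)$, then $\xi(g)\vartheta(\det g)$ is a cusp form on $\ov G_0(\A)$. Since $[U_1]$ is compact, the forms $\vartheta$ have no common zero, so these products span a nonzero space. A \emph{companion} of $\pi$ is an irreducible subrepresentation $\pi_0$ of this space. If $b=ea$, in particular if $Q$ is decomposable, we may take $\pi_0=\pi$.

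\section{Doubling variables}\label{sec:variables}

\subsection{The linear data}
We recall the data of \cite{Cai21}, with groups acting on the left. Let $V$ be a quadratic space over $F$ with an orthogonal basis $v_i^\pm$ $(1\le i\le N)$, where $v_i^\pm$ has norm $\pm1$. Put $v_i^\Delta=v_i^++v_i^-$ and $v_i^\nabla=v_i^+-v_i^-$, and let $V^\Delta$ and $V^\nabla$ be their spans.

Let $\bH=\bU(W\otimes V)$. The element $\iota(g_1,g_2)$ acts by $g_2$ on $W\otimes v_1^-$ and by $g_1$ on its orthogonal complement. Write $G^\diamondsuit=\{\iota(g,g)\}$. Let $P=MU_P$ and $P^-=MU_P^-$ be the stabilizers of $W\otimes V^\Delta$ and $W\otimes V^\nabla$. Let $\nu=|\det|_E$ on $M=\GL(W\otimes V^\Delta)$.

Give $v_i^\nabla$ degree $i-1$ and $v_i^\Delta$ degree $1-i$. This grades the Lie algebra $\mathfrak h$. Put $U^\bullet=\exp\mathfrak h_{>0}$ and $\cY=W\otimes V_{>0}$. The character of $U^\bullet$ is $\psi(\exp x)=\psi_F(\mathrm{tr}\,\ff x)$. Here $\psi_F$ is a nontrivial character of $F\bs\A$, and $\ff\in\mathfrak h_{-1}$ acts on $V$, up to nonzero scalars, by
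\[
v_N^\nabla\mapsto\cdots\mapsto v_2^\nabla\mapsto v_1^+\mapsto v_2^\Delta\mapsto\cdots\mapsto v_N^\Delta\mapsto0,\qquad v_1^-\mapsto0 .
\]
The group $\iota(G\times G)$ preserves $U^\bullet$, its Haar measure, and $\psi$. We have $U^\bullet=U^M\ltimes U^\circ$, where $U^M=U^\bullet\cap M$ and $U^\circ=U^\bullet\cap U_P^-$.

Identify $Ph\in P\bs H$ with the maximal isotropic subspace $\cL=h^{-1}(W\otimes V^\Delta)$. Let $P_\cL$ be its stabilizer, with unipotent radical $U_\cL$. The next lemma restates the geometry of \cite{Cai21} Section 6. It holds over $F$, over its completions, and over almost all residue fields.

\begin{Lem}\label{lem:orbits}
Each $U^\bullet$-orbit on $P\bs H$ contains exactly one graded subspace $\cL$.
\begin{enumerate}
\item The character $\psi$ is trivial on $U^\bullet\cap U_\cL$ if and only if $\ff\cL\subset\cL$. If $\cL\cap\cY\ne0$, then $\ff^N\cL\neq0$.
\item If $\cL\cap\cY=0$, then $\cL=\cL_0\oplus (W\otimes V_{<0})$, with $\cL_0$ maximal isotropic in $W\otimes V_0$.
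\item The map $(u,g)\mapsto Pu\iota(1,g)$ is an isomorphism from $U^\circ\times G$ onto the open set of maximal isotropic subspaces transversal to $\cY\oplus (W\otimes v_1^-)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first assertion is the Bruhat decomposition. For (1), the orthogonal complement of $\mathfrak u_\cL$ is $\mathfrak p_\cL$, and $\ff^N$ is injective on $\cY$. Part (2) follows from $\cL=\cL^\perp$. In (3), transversality means that $\cL\cap\cY=0$ and that $\cL_0$ is the graph of an element of $G$. Finally, $U^\bullet\iota(1,G)\cap P=U^M$.
\end{proof}

\subsection{The cover}
By Lemma \ref{lem:extend}, there is an extension $\ov{\bH}$ with invariants $(a,ea)$ whose restriction to $\iota(1,\bG)$ is $\ov{\bG}_0$. Let $Z_H\simeq U_1$ be the centre of $H$. It lies in $G^\diamondsuit$. We have
\begin{equation}\label{eq:comm}
[\iota(g_1,1),\iota(1,g_2)]=\beta(\det g_1,\det g_2)^{-ea},\qquad [z,\iota(1,g)]=\beta(z,\det g)^{a}\quad(z\in Z_H).
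\end{equation}
Indeed, Lemma \ref{lem:beta} gives the exponents $ea(2N-1)$ and $a(1+2eNr)$, and $n$ divides $aN$.

\section{Degenerate representations}\label{sec:degenerate}

\subsection{Representations of type $(N,m)_D$}
A flag in $W\otimes V^\Delta$, together with a map $A$ of degree $-1$ on its associated graded space, defines a character of the unipotent radical of the flag. Following \cite{Cai} Section 6, we call this pair \emph{higher} if $A^N\ne0$.

\begin{Def}\label{def:type}
A representation of $\ov M_v$ is of type $(N,m)_D$ if its space of $(U^M,\psi^{-1})$-functionals is one-dimensional and it has no functional attached to a higher pair.

Let $\theta$ be an irreducible representation in the discrete spectrum of $\ov M(\A)$ on which
\[
\Lambda(\varphi)=\int_{[U^M]}\varphi(u)\psi(u)\,du
\]
is nonzero. Then $\theta$ is of type $(N,m)_D$ if every $\theta_v$ is. It is weakly of that type if almost every $\theta_v$ is.
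\end{Def}

In both cases the global Fourier coefficients attached to higher pairs vanish, since they vanish locally at one place.

\begin{Lem}\label{lem:chi}
If $\theta$ is weakly of type $(N,m)_D$, then $\ov{G^\diamondsuit}(\A)$ acts on $\Lambda$ by a genuine automorphic character $\chi_\theta$.
\end{Lem}
\begin{proof}
The stabilizer of the line $\C\Lambda$ is closed. It contains $G^\diamondsuit(F)$, and by uniqueness it contains $\ov{G^\diamondsuit_v}$ for almost all $v$. These groups generate a dense subgroup, by weak approximation.
\end{proof}

We shall use the theorem of M{\oe}glin and Waldspurger \cite{MW87}, extended to covers in \cite{Pat15}:
\begin{itemize}
\item[(MW)] Suppose a nilpotent orbit is maximal among those supporting a degenerate Whittaker functional of an irreducible $p$-adic representation. Then all degenerate Whittaker spaces attached to this orbit have the same finite dimension.
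\end{itemize}

\subsection{Unramified principal series}\label{sec:ps}
For the rest of this section, $v$ lies outside a large finite set of places and is dropped from the notation. Let $\varpi$ be a uniformizer and $q$ the cardinality of the residue field. Put $(F_0,\qq)=(F,q)$ if $v$ is split, and $(F_0,\qq)=(E,q^2)$ if $v$ is inert. By Morita equivalence, we may take $W$ to be $r$-dimensional over $F_0$. Then $H$ is $\GL_{2Nr}(F)$ or a quasi-split $U_{2Nr}$. In the split case $M=\GL_{Nr}\times\GL_{Nr}$ and $\nu(m_1,m_2)=|\det m_1/\det m_2|$.

The following discussion applies to $H$, to blocks $\GL_{2N}(F_0)$ or $U_{2N}$ in $H$, and to Levi subgroups of these groups. Let $K$ be the group of integral points, $K_1$ its first congruence subgroup, and $\cI$ an Iwahori subgroup. The diagonal torus $T=T(\cO)\varpi^Y$ is a power of $F_0^\times$, and the rank of $Y=\bigoplus\Z e_i$ is divisible by $\ell$. By (b) of Section \ref{sec:BD},
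\begin{equation}\label{eq:torus}
[\varpi^y,t]=\prod_i\eta(t_i)^{y_i+e'\sigma(y)},\qquad t\in T(\cO).
\end{equation}
Here $\eta$ is a tame character of order $\ell$. In the split case $e'=e$. In the inert case $e'=0$ and $\eta$ factors through the norm.

The character \eqref{eq:torus} is trivial only if $y\in\ell Y$. To see this, sum the congruences $y_i+e'\sigma(y)\equiv0\pmod\ell$ to get $\sigma(y)\equiv0$. Thus the preimage $\ov A$ of $T(\cO)\varpi^{\ell Y}$ is maximal abelian in $\ov T$, and the preimage of $\varpi^{\ell Y}$ is central.

Let $\chi$ be a genuine character of $\ov A/T(\cO)$, and let $i(\chi)=\Ind_{\ov A}^{\ov T}\chi$. The group $T(\cO)$ acts on the functions supported on $\ov A\varpi^y$ by a character $\eta^y$, and these characters are distinct for $y\in Y/\ell Y$. For a Borel subgroup $B\supset T$, let $I_B(\chi)$ be the normalized induction of $i(\chi)$, with spherical vector $f^0$.

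For a root $\alpha$, put $w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t)$, $w_\alpha=w_\alpha(1)$ and $h_\alpha(t)=w_\alpha(t)w_\alpha^{-1}$ in the cover. Define $c_\alpha$ by $h_\alpha(t)h_\alpha(t')=c_\alpha(t,t')h_\alpha(tt')$. Equivariance of the unipotent lifts gives, for $s\in\ov T$,
\begin{equation}\label{eq:steinberg}
[s,w_\alpha]=h_\alpha(\alpha(s)),\qquad [s,h_\alpha(t)]=c_\alpha(t,\alpha(s))^{-1}.
\end{equation}
The symbol $c_\alpha$ is bimultiplicative. For a root $2e_i$ it is $(\cdot,\cdot)_n^a$, and for the other roots this follows from \eqref{eq:steinberg} because $\alpha$ is surjective. Moreover $c_\alpha^\ell=1$, because $\ov{\bH}$ is an $a$-th multiple on the derived group.

Choose a lift $\tilde t_1$ of $\varpi^{\ell e_1}$ in $\ov H$, taking $\tilde t_1=h_{2e_1}(\varpi^\ell)$ in the inert case. It commutes with the centralizer of $\varpi^{\ell e_1}$ in $K$. So each $K$-conjugate of $\varpi^{\ell e_1}$ has a \emph{distinguished lift}, conjugate to $\tilde t_1$. Let $z_i$ be the value of $\chi$ on the distinguished lift of $\varpi^{\ell e_i}$. By \eqref{eq:steinberg}, the number $z^\alpha=\chi(h_\alpha(\varpi^\ell))$ equals $z_i/z_j$, $z_iz_j$ or $z_i$ for $\alpha=e_i-e_j$, $e_i+e_j$ or $2e_i$. Put $q_\alpha=q$ for $\alpha=\pm2e_i$, and $q_\alpha=\qq$ otherwise.

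The next lemma is the part of the local Shimura correspondence that we need; compare \cite{Sav04,McN12}.

\begin{Lem}\label{lem:iwahori}
Restriction to $K$ identifies $I_B(\chi)^\cI$ with the $\cI$-fixed vectors of the linear principal series with parameter $z$. This identification commutes with the standard intertwining operators, and it takes the $\cI$-fixed vectors of a subrepresentation to a Hecke submodule. Every nonzero subquotient of $I_B(\chi)$ has a nonzero $\cI$-fixed vector.
\end{Lem}
\begin{proof}
Let $w\in K$ normalize $T$. An $\cI$-fixed $f$ vanishes at $\varpi^yw$ unless $y\in\ell Y$. This gives the identification. For a simple root $\alpha$, the Iwasawa decomposition of $x_{-\alpha}(x)$ then gives
\begin{equation}\label{eq:rankone}
\int f(x_{-\alpha}(x)w)\,dx=\int_{|x|\le1}f(x_{-\alpha}(x)w)\,dx+(1-q_\alpha^{-1})\frac{z^\alpha}{1-z^\alpha}f(w_\alpha w).
\end{equation}
This is the formula of the linear case.

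For regular $z$, the values at $1$ of the intertwining operators form a basis of the dual space \cite{Cas80}. They diagonalize the Hecke operator of a dominant $\varpi^{\ell y}$. Up to a common constant, its eigenvalues are those of the linear operator of $\varpi^y$. So the two operators are proportional for all $z$. The linear operators and their inverses, together with the finite Hecke algebra, generate the linear Hecke algebra.

Finally, a nonzero subquotient has a nonzero Jacquet module along $B$, whose constituents have $T(\cO)$-fixed vectors. Jacquet's lemma lifts them to $\cI$-fixed vectors.
\end{proof}

In particular, an intertwining map between principal series is zero if it kills the $\cI$-fixed vectors. Hence identities between intertwining operators, and bounds for their poles, carry over from the linear case. The operator $I_B(\chi)\to I_{B'}(\chi)$ multiplies $f^0$ by
\begin{equation}\label{eq:GK}
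\prod_\alpha\frac{1-q_\alpha^{-1}z^\alpha}{1-z^\alpha},
\end{equation}
where $\alpha$ runs over the roots positive for $B$ and negative for $B'$. If $z^\alpha\notin\{1,q_\alpha\}$ for these roots, the operator is regular, and it maps the submodule $\langle f^0\rangle$ generated by $f^0$ onto its counterpart.

We also need to pass to the residue field. Arguments of this kind are used in \cite{GGK}.

\begin{Lem}\label{lem:finite}
Let $K'$ be a $T$-conjugate of $K$, and let $U$ be a maximal unipotent subgroup normalized by $T$. Let $\psi'$ be a character of $U$ which is trivial on $U\cap K_1'$. Assume that on each simple root group, $\psi'$ is either trivial or nontrivial on the intersection with $K'$. Suppose that $\tau$ is a subrepresentation of one $I_B(\chi)$ and a quotient of another. Then the space of $(U\cap K',\psi')$-eigenvectors in $\tau^{K_1'}$ maps isomorphically onto $\tau_{U,\psi'}$.
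\end{Lem}
\begin{proof}
Both functors are exact, so it suffices to treat $I_B(\chi)$. Consider the Weyl elements $w$, represented in $K'$, for which $\psi'$ is trivial on $U\cap w^{-1}Bw$. Each contributes one copy of $i(\chi)$ to each side, and the other $w$ contribute nothing. An eigenvector supported on $BwK_1'(U\cap K')$ meets only the Bruhat cells whose closures contain $BwU$, and it meets $BwU$ in $Bw(U\cap K')$. So the map is triangular, with invertible diagonal blocks.
\end{proof}

\subsection{Theta representations}
The \emph{segment} of length $l$ with centre $x$ is the sequence $(x\qq^{(l-1)/2},x\qq^{(l-3)/2},\dots,x\qq^{(1-l)/2})$. Consider a Levi subgroup $\prod_j\GL_{l_j}(F_0)$, and assume that $z$ is a segment on each block. Let $\Theta$ be the image, in the principal series of this Levi subgroup, of the long intertwining operator from the opposite Borel subgroup.

By Lemma \ref{lem:iwahori}, $\Theta^\cI=\C f^0$. So $\Theta$ is irreducible and its Jacquet module along the Borel subgroup is $i(\chi)$. Its other Jacquet modules are then the theta representations of smaller Levi subgroups. The following is the count of \cite{KP84} Section I.3 in our setting.

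\begin{Lem}\label{lem:theta}
The generic constituents of $\Theta^{K_1}$ are the principal series induced from the regular characters $\eta^y$, one for each Weyl orbit. Hence the Whittaker dimension of $\Theta$ is $\prod_j\binom{\ell}{l_j}$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:finite}, the finite Jacquet module of $\Theta^{K_1}$ is $\bigoplus_y\eta^y$, via $f\mapsto f|_{\ov T}$. Each regular orbit therefore contributes one irreducible principal series, and this is generic.

A constituent $\tau$ attached to a singular orbit contains a vector $f$, fixed by the pro-$p$ radical of $\cI$, of weight $\eta^y$ with $\langle\alpha,y\rangle=0$ for some simple root $\alpha$. The function $\varphi(g)=f(\varpi^yg)$ on the $\SL_2$ attached to $\alpha$ is Iwahori-fixed, and $\varphi(1)\ne0$. The operator \eqref{eq:rankone} at $z^\alpha=q_\alpha$ kills $f^0$, hence all of $\Theta$. Applied to $\varphi$, this gives $\varphi(w_\alpha)=\varphi(1)$. So the average of $f$ over the integral points of this $\SL_2$ is nonzero. Thus $\tau$ occurs in a representation induced from a character of a non-minimal parabolic subgroup, and it is not generic. Now use Lemma \ref{lem:finite} again.
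\end{proof}

\begin{Prop}\label{prop:type}
An irreducible unramified representation of $\ov M$ is of type $(N,m)_D$ if and only if it is induced from a representation $\Theta$ with $k$ pairwise unlinked segments of length $\ell r$ in each factor of $M$.
\end{Prop}
\begin{proof}
Write the Satake parameter in each factor as a union of pairwise unlinked segments, of lengths $l_j$. The representation induced from the corresponding $\Theta$ is irreducible, by Lemma \ref{lem:iwahori} and the linear case \cite{Zel80}. So it is the given representation.

For a composition $\mu$ of $Nr$, consider the Whittaker dimension of the Jacquet module of type $\mu$. By the geometric lemma, heredity and Lemma \ref{lem:theta}, it equals
\begin{equation}\label{eq:count}
\sum_{(c_{ij})}\prod_{i,j}\binom{\ell}{c_{ij}} .
\end{equation}
The sum is over matrices of nonnegative integers with row sums $\mu_i$ and column sums $l_j$. If $M$ has two factors, one takes the product of two such sums.

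Suppose that all $l_j$ equal $\ell r$. Then \eqref{eq:count} vanishes when some $\mu_i>N$, and it equals $1$ for $\mu=(N^r)$. By (MW), the representation is of type $(N,m)_D$.

Conversely, vanishing for higher pairs gives $\sum_j\min(l_j,\ell)\le N$. By (MW), the sum \eqref{eq:count} equals $1$ for $\mu=(N^r)$. In a nonzero term, $c_{ij}=\min(l_j,\ell)$ for all $i,j$. This term equals $1$ only if every $c_{ij}$ is $\ell$. Hence $l_j=\ell r$.
\end{proof}

\subsection{Local factors}\label{sec:factors}
Let $\theta$ be as in Proposition \ref{prop:type}. Let $x_1,\dots,x_k$ be the centres of its segments on $W\otimes V^\Delta$. In the split case, let $y_1^{-1},\dots,y_k^{-1}$ be the centres on $W\otimes V^\nabla$.

Let $B_G=T_GU_G$ be a Borel subgroup of $G$. Let $e_i$ be the standard basis of the rational cocharacters of $T_G$, where $i\le r$ in the split case and $i\le r/2$ in the inert case. The element $\iota(1,\varpi^{\ell e_i})$ has a distinguished lift $\tilde s_i$, which is central in the cover of $T_G\times T_G$. For an unramified representation $\pi_0$ of $\ov G_0$, let $\omega_i$ be the scalar by which $\tilde s_i$ acts on the inducing representation.

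In the split case, put
\begin{align*}
L(s,\pi_0\times\theta)^{-1}&=\prod_{i,j}(1-\omega_ix_jq^{-s})(1-\omega_i^{-1}y_jq^{-s}),\\
L(s,\theta,\As^\pm)^{-1}&=\prod_{j,j'}(1-x_jy_{j'}q^{-s}).
\end{align*}
These do not depend on $\tilde t_1$, since $\mu_n$ acts on $\pi_0$ and $\theta$ by inverse characters. In the inert case, put
\begin{align*}
L(s,\pi_0\times\theta)^{-1}&=\prod_{\omega,j}(1-\omega x_jq^{-2s}),\\
L(s,\theta,\As^\pm)^{-1}&=\prod_j(1\mp x_jq^{-s})\prod_{j<j'}(1-x_jx_{j'}q^{-2s}).
\end{align*}
Here $\omega$ runs over the $\omega_i^{\pm1}$, together with $(-1)^{\ell-1}$ if $r$ is odd. In both cases, let
\[
d_r(s)=\prod_{j=1}^{\ell r}L(2\ell s+j,\theta,\As^{(-1)^{\ell r-j}}).
\]

\section{The twisted doubling integrals}\label{sec:global}

\subsection{The representation $\Pi$}
Consider the extension $\iota^*\ov{\bH}+\mathrm{pr}_1^*\ov{\bG}_0-\mathrm{pr}_2^*\ov{\bG}_0$ of $\bG\times\bG$, and let $\ov J$ be its adelic cover. The extension is trivial on $1\times\bG$. On $\bG'\times\bG$ its quadratic form is $2NQ\oplus0$. Since $n\mid aN$, its restriction to $\bG'\times\bG$ is $n$ times the pullback of an extension of $\bG'$. Hence $\ov J$ splits over $G'(\A)\times G(\A)$, compatibly with the rational points.

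Let $G^{(\ell)}\subset G(\A)$ consist of the elements whose determinant is an $\ell$-th power. The lift of $G'(\A)\times G^{(\ell)}$ is normal in $\ov J$. For the first factor this follows from rigidity, and for the second from \eqref{eq:comm}. Let $\Gamma$ be the closure of the product of this lift with $(G\times G)(F)$.

We have $\Gamma\cap\mu_n=1$. Indeed, $U_1(F)$ is discrete, so the elements of the product that are close to $\mu_n$ lie over $G'(\A)\times G(\A)$, where they belong to the image of the splitting. The quotient $\Gamma\bs\ov J$ is compact, so the $\epsilon$-genuine automorphic forms $\vartheta$ on it have no common zero. The functions
\begin{equation}\label{eq:Xi}
\Xi(g_1,g_2)=\ov{\xi_1(g_1)}\,\xi_2(g_2)\,\vartheta(g_1,g_2),\qquad \xi_1,\xi_2\in\pi_0,
\end{equation}
are $\epsilon$-genuine cusp forms on $\ov{G\times G}(\A)$. Their span is a direct sum of irreducible representations. Define
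\[
\cP(\Xi)=\int_{[G^\diamondsuit]}\Xi(h)\chi_\theta(h)\,dh .
\]

\begin{Lem}\label{lem:Pi}
The span of the functions \eqref{eq:Xi} contains an irreducible $\Pi$ with $\cP|_\Pi\ne0$. At almost all places, the elements $\tilde s_i$ act on the inducing representation of $\Pi_v$ by the parameters $\omega_i$ of $\pi_{0,v}$, up to the Weyl group.
\end{Lem}
\begin{proof}
On the diagonal, $\ov J$ coincides with $\ov{G^\diamondsuit}(\A)$. The character $\chi_\theta$ is trivial on the lift of $G'(\A)$, by weak approximation and because almost all $G'_v$ are perfect. So $\vartheta\chi_\theta$ is a function on the compact abelian group $G(F)G'(\A)\bs G(\A)$.

Take $\xi_1=\xi_2=\xi\neq0$, and choose $\vartheta$ with $\int|\xi|^2|\vartheta\chi_\theta|^2>0$. Approximating $\ov{\vartheta\chi_\theta}$ by sums of characters, we find a character $\mu$ of this compact group with $\int|\xi|^2\vartheta\chi_\theta\mu\neq0$. Replacing $\vartheta$ by $\mu(g_1)\vartheta$ gives $\cP(\Xi)\ne0$.

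The forms $\vartheta$ are right invariant under $1\times G^{(\ell)}$. For the cover of this group, the span of \eqref{eq:Xi} is therefore a quotient of a multiple of $\pi_0$. This group contains $U_G$ and the $\tilde s_i$, so the last assertion follows by taking Jacquet modules.
\end{proof}

\subsection{Main global identity}
Let $\phi^{(s)}$ be a holomorphic section of the normalized induced representation $\Ind_{\ov P(\A)}^{\ov H(\A)}\theta\nu^s$. The Eisenstein series $E(\phi^{(s)})$ converges absolutely for $\Re s\gg0$ and continues meromorphically \cite{MW95}. Since $\Xi$ decreases rapidly, $Z(\Xi,\phi^{(s)})$ is meromorphic as well. Put $f^{(s)}=\Lambda\circ\phi^{(s)}$ and
\begin{equation}\label{eq:Phi}
\Phi(g)=\int_{U^\circ(\A)}f^{(s)}(u\iota(1,g))\psi(u)\,du,\qquad g\in\ov G_0(\A).
\end{equation}

\begin{Thm}\label{thm:identity}
For $\Re s\gg0$ and $\Xi\in\Pi$,
\begin{equation}\label{eq:identity}
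Z(\Xi,\phi^{(s)})=\int_{G(\A)}\cP\bigl(\Pi(\iota(1,g))\Xi\bigr)\,\Phi(g)\,dg .
\end{equation}
\end{Thm}
\begin{proof}
We follow \cite{Cai21,Cai}. The Fourier coefficient of the Eisenstein series is the sum, over the graded rational subspaces $\cL=\gamma^{-1}(W\otimes V^\Delta)$, of
\[
I_\cL(h)=\int_{(U^\bullet\cap P_\cL)(F)\bs U^\bullet(\A)}\phi^{(s)}(\gamma uh)\psi(u)\,du .
\]
By Lemma \ref{lem:orbits}, the inner integral over $[U^\bullet\cap P_\cL]$ vanishes unless $\ff\cL\subset\cL$. In that case it is the Fourier coefficient of a form in $\theta$ attached to $\ff|_\cL$. If $\cL\cap\cY\neq0$, this pair is higher, so $I_\cL=0$.

Suppose that $\cL\cap\cY=0$ and that $\mathcal X=\cL_0\cap(W\otimes v_1^-)$ is nonzero. Expand the Fourier coefficient along the abelian unipotent group $\Hom_D(\cL_0/\mathcal X,\mathcal X)$. A nontrivial character is given by a nonzero map $\mathcal X\to\cL_0/\mathcal X$. This map is followed by $N-1$ injective maps induced by $\ff$, so the resulting pair is higher. Hence the coefficient is invariant under this group. The unipotent radical of the stabilizer of $\mathcal X$ in $1\times G$ acts on $\cL$ through the same group. Therefore $I_\cL$ is left invariant under its adelic points, and the orbit of $\cL$ contributes zero by cuspidality.

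The remaining subspaces form one orbit under $(G\times G)(F)$, with stabilizer $G^\diamondsuit(F)$. For $\gamma=1$ we have $I_\cL(h)=\int_{U^\circ(\A)}f^{(s)}(uh)\psi(u)\,du$. By Lemma \ref{lem:chi}, this transforms by $\chi_\theta$ under $\ov{G^\diamondsuit}(\A)$ on the left. Writing $\iota(G\times G)=G^\diamondsuit\iota(1,G)$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Euler product}
Although $\Pi_v$ need not be a tensor product, multiplicity one still holds. The reason is that, by \eqref{eq:comm}, the centre of $H$ detects the failure of the two factors to commute.

\begin{Prop}\label{prop:multone}
Let $v$ be any place. Let $\Pi_v$ be an irreducible admissible $\epsilon$-genuine representation of $\ov{G\times G}_v$, and let $\chi$ be an $\epsilon$-genuine character of $\ov{G_v^\diamondsuit}$. Then $\dim\Hom_{\ov{G^\diamondsuit_v}}(\Pi_v,\chi)\le1$.
\end{Prop}
\begin{proof}
We drop $v$. Since $\chi$ is faithful on $\mu_n$, the group $\ov Z_H$ is central in $\ov{G^\diamondsuit}$. By \eqref{eq:comm}, the preimage of $Z_H^\ell$ is central in $\ov{G\times G}$. So $\Pi$ is a finite sum of $\ov Z_H$-eigenspaces. The functionals in question factor through the eigenspace $\Pi^\flat$ for $\chi|_{\ov Z_H}$, which we may assume to be nonzero. Put
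\[
G^\flat=\{g\in G:\beta(z,\det g)^a=1\text{ for all }z\in U_1\}.
\]
This is an open normal subgroup of finite index. The centralizer of $\ov Z_H$ is $\ov{G^\diamondsuit}\cdot\iota(1,\ov{G^\flat})$, and it acts irreducibly on $\Pi^\flat$ by Clifford theory.

By \eqref{eq:comm}, $\iota(1,\ov{G^\flat})$ commutes with the first factor. So $\iota(g,g)$ acts on it through conjugation by $g$ in $\ov G_0$. Consequently
\[
(g_1,g_2)\mapsto \Pi(\iota(1,g_2g_1^{-1}))\cdot(\chi^{-1}\Pi)(\iota(g_1,g_1))
\]
is an irreducible representation on $\Pi^\flat$ of the group $\{(g_1,g_2)\in\ov G_0\times\ov G_0: g_2g_1^{-1}\in\ov{G^\flat}\}$. This group is normal of finite index in the direct product $\ov G_0\times\ov G_0$, and it contains the diagonal. Hence $\Pi^\flat$ is a direct summand of the restriction of an irreducible admissible $\pi_1\boxtimes\pi_2$. Our functionals extend by zero to diagonally invariant functionals on $\pi_1\boxtimes\pi_2$. Schur's lemma completes the proof.
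\end{proof}

At an unramified place, define $\Phi$ by the local analogue of \eqref{eq:Phi}. Here we use the spherical section with $f^0(1)=v^0\in\theta_v$, and a $(U^M,\psi^{-1})$-functional $\lambda$ with $\lambda(v^0)=1$. Such a functional exists at almost all places because $\Lambda\neq0$. Groups of integral points have volume one. Put
\[
\mathcal S\Phi(t)=\delta_{B_G}^{-1/2}(t)\int_{U_G}\Phi(ut)\,du .
\]
The following result is proved in Section \ref{sec:unramified}.

\begin{Thm}\label{thm:unram}
The function $\Phi$ is a power series in $\qq^{-s}$. Its coefficients are compactly supported and bi-invariant under $G(\cO)$, and their supports commute with $\iota(G(\cO),1)$. The transform $\mathcal S\Phi$ is supported on the group generated by $\mu_nT_G(\cO)$ and the $\tilde s_i$, and
\[
\sum_{(l_i)}\mathcal S\Phi\Bigl(\prod_i\tilde s_i^{\,l_i}\Bigr)\prod_i\omega_i^{l_i}=\frac{L(\ell s+\frac12,\pi_0\times\theta)}{d_r(s)} .
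\]
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Pi$ as in Lemma \ref{lem:Pi}. By Proposition \ref{prop:multone}, $\cP$ is a product of local functionals. If $\theta$ is of type $(N,m)_D$, then so is $\Lambda$, and \eqref{eq:identity} is an Euler product. This proves (2).

In general, uniqueness outside $S$ gives $\Phi=\Phi_S\prod_{v\notin S}\Phi_v$. For $v\notin S$, the representation $\Pi_v$ is a constituent of an unramified principal series, and its spherical vectors form a line \cite{Li14}. By Theorem \ref{thm:unram}, $\Phi_v$ preserves this line. By the Iwasawa decomposition and Lemma \ref{lem:Pi}, it acts there by the sum in that theorem. Integrating in \eqref{eq:identity} one place at a time gives (3).

Finally, choose $\Xi$ and $\varphi\in\theta$ with $\cP(\Xi)\Lambda(\varphi)\ne0$, and enlarge $S$ accordingly. By Lemma \ref{lem:orbits}(3), there is a smooth section at $S$ which is supported in the open orbit and is given on $U^\circ\times G$ by $\varphi$ times an approximate identity. For this section $Z_S\neq0$. For fixed large $s$ the integral is continuous in the section, so it is also nonzero for some $K$-finite section. With Theorem \ref{thm:identity}, this proves (1).
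\end{proof}

\section{The unramified computation}\label{sec:unramified}

We keep the notation of Section \ref{sec:ps} and put $X=\qq^{-s}$. As in \cite{LR05,CFGK19,Kap19}, the computation is reduced to $r=1$. In that case we find the integral by bounding its degree in $X$ and locating its zeros. This requires no formula for metaplectic Whittaker functions and no additional roots of unity.

\subsection{Preparation}\label{sec:prep}

\subsubsection*{Power series}
Write $u\iota(1,g)=p\kappa$ with $p\in P$ and $\kappa\in K$. Then $\nu(p)^{-1}$ is the $E$-norm of the Pl\"ucker vector of the corresponding subspace. In the split case this is a product of two norms. The Pl\"ucker coordinate expressing transversality in Lemma \ref{lem:orbits}(3) is a constant unit, and the other coordinates embed $U^\circ\times G$ as a closed subscheme of an affine space. So only nonnegative powers of $X$ occur, each on a compact set of pairs $(u,g)$. The power $X^0$ occurs exactly on the integral pairs. All integrals below are read coefficient by coefficient.

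\subsubsection*{Support}
A scalar unit in one block of $M$ acts on the line $\C\lambda$. It acts trivially, since $\lambda(v^0)\ne0$. By \eqref{eq:torus}, $\lambda(m v^0)$ therefore vanishes unless the determinant of each block of $m$ has valuation divisible by $\ell$. In the split case, it follows that $\ell$ divides the valuation of $\det g$ on the support of $\Phi$. In the inert case, $G=G'\cdot G(\cO)$. In both cases the support commutes with $\iota(G(\cO),1)$. Since $G^\diamondsuit(\cO)$ fixes $\lambda$, the function $\Phi$ is bi-invariant.

\subsubsection*{Generic parameters}
The induced representations with segment centres $x_j,y_j^{-1}$ act on a common space. The action is given by Laurent polynomials in $\ell$-th roots of the parameters. A vector dies in the twisted Jacquet module if and only if it is killed by one of countably many averaging operators. So a polynomial family of vectors dies either for all parameters, or only on a countable union of proper subvarieties.

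We apply this to $v^0$, and to the coefficients of the asserted identities before $\lambda$ is applied. It follows that we may take the parameters to be \emph{generic}, meaning of absolute value one and outside a countable union of proper subvarieties, while keeping $\lambda(v^0)=1$.

\subsubsection*{Two products}
For two segments of length $\ell$ whose centres have ratio $u$, the product \eqref{eq:GK} over the roots between them is
\begin{equation}\label{eq:GKA}
\prod_{j=1}^\ell\frac{1-\qq^{-j}u}{1-\qq^{j-1}u}.
\end{equation}
In the inert case, for one segment of length $\ell$ with centre $u$, the product over its roots $e_i+e_j$ and $2e_i$ is
\begin{equation}\label{eq:GKC}
\prod_{j=1}^\ell\frac{1-(-1)^{\ell-j}q^{-j}u}{1-(-1)^{\ell-j}q^{j-1}u}.
\end{equation}
These are the usual factors for the Siegel degenerate principal series of the linear groups $\GL_{2\ell}$ and $U_{2\ell}$. The intertwining operators on these series become entire after multiplication by the denominators of \eqref{eq:GKA} and \eqref{eq:GKC}; see \cite{KS97}, and also \cite{HKS96,MW89}.

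\subsection{The case $r=1$}\label{sec:r1}
Now $H$ is $\GL_{2N}(F_0)$ with $G=F_0^\times$, or $U_{2N}$ with $G=U_1$. We regard the first as the split case over the field $F_0$. Let $I(X)=\Ind_{\ov P}^{\ov H}\theta\nu^s$, and let $H_1$ be the group of the plane $V_0$.

Let $\mathsf t\in T$ act by $\varpi^{-i}$ in degree $i$. Put $K'=\mathsf tK\mathsf t^{-1}$ and $U'=U^\bullet\cap K'$. Then $\psi$ descends to the reduction of $U'$, where it is given by $\ff$. Let $\ee$ be the projection onto the $(U',\psi^{-1})$-eigenvectors. The part of $K_1'$ of nonpositive degree lies in $K$, so $\ee f^0$ is fixed by $K_1'$.

Let $\Omega=\{\cL:\cL\cap\cY=0\}$. Since $\cL$ now has dimension $N$, the conditions $\ff\cL\subset\cL$ and $\ff^N\cL\ne0$ are incompatible. So $\psi$ is nontrivial on $U^\bullet\cap U_\cL$ for every $\cL\notin\Omega$. Applying this over the residue field, we see that every $(U',\psi^{-1})$-eigenvector in $I(X)^{K_1'}$ is supported on $\ov P(H_1\cap K)U'$.

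In the integral defining $\Phi(t)$, we may replace $f^0$ by $\ee f^0$. Write $\iota(1,t)=p\kappa$ with $p\in \ov{P\cap H_1}$ and $\kappa\in K\cap H_1$. The integrand on $U^M\bs U^\bullet$ is then supported on $U^MpU'p^{-1}$ and is constant there. Thus
\begin{equation}\label{eq:value}
\Phi(t)=\mathrm{vol}(U^M\bs U^MpU'p^{-1})\cdot\lambda\bigl(\ee f^0(p\kappa)\bigr).
\end{equation}
An element of $U'$ moves the Pl\"ucker vector of $V^\Delta$ into $\varpi^{-N(N-1)}$ times the standard lattice. Hence $\ee f^0(\kappa)$ is a polynomial in $X$, and
\begin{equation}\label{eq:degree}
\deg \ee f^0(\kappa)\le\begin{cases}2N(N-1),&H=\GL_{2N},\\ N(N-1),&H=U_{2N}.\end{cases}
\end{equation}

\begin{Lem}\label{lem:zeros}
Let $1\le i\le\ell$. Suppose that $x_jy_{j'}X_0^{2\ell}=\qq^i$ if $H=\GL_{2N}$, or that $x_jx_{j'}X_0^{2\ell}=\qq^i$ with $j\ne j'$ if $H=U_{2N}$. Then $\langle f^0\rangle\subset I(X_0)$ is a subquotient of a representation induced from a non-generic theta representation.
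\end{Lem}
\begin{proof}
In the unitary case, first invert the $j'$-th segment. Write $[u,u']$ for the sequence $(c\qq^{-u},\dots,c\qq^{-u'})$. For a suitable $c$, the two segments concerned are $[0,\ell-1]$ and $[i,i+\ell-1]$, in this order. Choose a Borel subgroup $B''$ which keeps the other segments intact and lists these coordinates as
\[
[0,\ell-1],\quad[\ell,\ell+i-1],\quad[i,\ell-1].
\]
Let $B$ be the original Borel subgroup. For a root that is positive for $B''$ and negative for $B$, the number $z^\alpha$ is either a negative power of $\qq$ or, by genericity, not a power of $q$. By \eqref{eq:GK}, our module is a quotient of $\langle f^0\rangle\subset I_{B''}(\chi)$. The latter lies in a representation induced from a $\Theta$ with a segment of length $\ell+i$. This $\Theta$ is not generic, by Lemma \ref{lem:theta}.
\end{proof}

\subsection{General linear groups}

\begin{Prop}\label{prop:GL}
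Let $H=\GL_{2N}(F_0)$, and let $\tilde s$ be the distinguished lift of $\iota(1,\varpi^\ell)$. Then
\[
\sum_{l\in\Z}\Phi(\tilde s^{\,l})\omega^l=\frac{\prod_{i=1}^\ell\prod_{j,j'}(1-\qq^{-i}x_jy_{j'}X^{2\ell})}{\prod_j(1-\qq^{-1/2}\omega x_jX^\ell)(1-\qq^{-1/2}\omega^{-1}y_jX^\ell)} .
\]
\end{Prop}
\begin{proof}
\emph{The denominator.} Let $\tilde m$ be the distinguished lift of the diagonal element that multiplies $v_1^\Delta$ by $\varpi^\ell$. Then $\tilde s=\kappa_0\tilde m\kappa_0^{-1}$, where $\kappa_0=u_+u_-$ with $u_+\in U_P\cap H_1\cap K$ and $u_-\in U_P^-\cap H_1\cap K$. For $l\ge1$ we may therefore take $p=u_+\tilde m^l$ and $\kappa\equiv\kappa_0^{-1}\pmod\varpi$ in \eqref{eq:value}.

With $t=\varpi^{\ell l}$, the volume in \eqref{eq:value} is a constant times $|t|^{1-N}$, and $\delta_P^{1/2}\nu^s(p)=|t|^{N/2+s}$. Hence
\[
\Phi(\tilde s^{\,l})=|t|^{s+1-N/2}\lambda(\tilde m^lv_+),\qquad l\ge1 .
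\]
Here $v_+$ is independent of $l$. It is a polynomial in $X$ satisfying \eqref{eq:degree}, with values in $\theta^{M\cap K_1'}$.

Let $\psi'$ be obtained from $\psi^{-1}|_{U^M}$ by making it trivial on the simple root group moved by $\tilde m$. For $l\ge1$, the functional $\lambda\circ\tilde m^l$ is $\psi'$-equivariant under $U^M\cap K'$. So we may replace $v_+$ by its projection to the eigenspace of Lemma \ref{lem:finite}. Let $\mathsf A$ be the operator on this eigenspace given by $\tilde m$ followed by the projection. Then $\lambda(\tilde m^l\mathsf Av)=\lambda(\tilde m^{l+1}v)$ for $l\geq1$.

By Lemma \ref{lem:finite}, $\mathsf A$ is the action of $\tilde m$ on $\theta_{U^M,\psi'}$. By the geometric lemma, this module has $k$ graded pieces, obtained by removing the first entry of one segment. The element $\tilde m$ acts on them by the distinct scalars $\qq^{-\ell(N-1)/2}\qq^{(\ell-1)/2}x_j$. It follows that
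\[
\Phi(\tilde s^{\,l})=\sum_jp_j(X)\,(\qq^{-1/2}x_jX^\ell)^l\quad(l\ge1),\qquad \deg p_j\le2N(N-1).
\]
The same argument with $v_1^\nabla$ gives such a formula for $\Phi(\tilde s^{-l})$, with $y_j$ in place of $x_j$.

Let $Z^*(\omega,X)$ be the sum in the proposition multiplied by the asserted denominator. We have shown that $Z^*$ is a Laurent polynomial in $\omega$, and a polynomial in $X$ of degree at most $2N(N-1)+2N=2N^2$. Also $Z^*(\omega,0)=1$.

\emph{The numerator.} The asserted numerator has $2N^2$ distinct zeros $X_0$. It remains to show that $Z^*(\omega,X_0)=0$.

The complement of $\Omega$ does not contribute to the twisted Jacquet module of $I(X_0)$, by Section \ref{sec:r1} and the localization principle \cite{BZ76}. So the integral over $U^\circ$, defined on sections supported in $\Omega$, extends to a $(U^\bullet,\psi^{-1})$-functional $\mathcal B$ on $I(X_0)$. At $X_0$ we have $\Phi(t)=\mathcal B(\iota(1,t)f^0)$.

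By Lemma \ref{lem:zeros}, the module $\langle f^0\rangle$ is not generic. The orbit of $\ff$ is $(2N-1,1)$, the largest non-regular orbit. So $\langle f^0\rangle_{U^\bullet,\psi^{-1}}$ is finite-dimensional by (MW). The coefficients of $Z^*(\omega,X_0)$ thus form a finitely supported matrix coefficient of a finite-dimensional representation of $\Z$. Such a function is zero.
\end{proof}

\subsection{Unitary groups}

\begin{Prop}\label{prop:U}
If $H=U_{2N}$, then
\[
\Phi(1)=d_1(s)^{-1}\prod_j\bigl(1-(-1)^{\ell-1}q^{-1}x_jX^\ell\bigr)^{-1}.
\]
\end{Prop}
\begin{proof}
Write $p(X)=\Phi(1)$. By \eqref{eq:value} and \eqref{eq:degree}, $\deg p\le N^2-N$. Also $p(0)=1$. The polynomial $d_1^{-1}$ has a set $\mathcal Z$ of $N^2$ simple zeros. For each $1\le j\le\ell$, exactly $\ell k^2$ of them have absolute value $q^{j/\ell}$.

\emph{Step 1: an eigenline.} Call a vector \emph{special} if it is fixed by $K_1'$ and $\iota(1,G)$ and is a $(U',\psi^{-1})$-eigenvector. The group $\iota(1,G)$ acts simply transitively on the isotropic lines of the plane $V_0$. Consider a representation induced from a Siegel parabolic subgroup, over $F$ or over the residue field. By Section \ref{sec:r1}, its special vectors correspond to the finite Whittaker vectors of the inducing representation.

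By Lemma \ref{lem:finite}, the special vectors in $I(X)$ form a line $\C f_*$. We choose $f_*|_{K'}$ independent of $X$. By \eqref{eq:value}, $\ee f^0$ is a nonzero constant times $p(X)f_*$. By Lemma \ref{lem:zeros}, $p$ vanishes at the points of $\mathcal Z$ that come from factors $1-q^{-2i}x_jx_{j'}X^{2\ell}$ with $j\ne j'$.

\emph{Step 2: a rational function.} Define $f_*^-$ in the same way for $P^-$. Consider the intertwining operators from $P$ to $P^-$ and back, with measures normalized by $K'$. They send $f_*$ to $\gamma f_*^-$ and $f_*^-$ to $\gamma^-f_*$, for rational functions $\gamma,\gamma^-$ of $X$. Divide $\gamma$ and $\gamma^-$ by the corresponding products \eqref{eq:GK}, and call the results $g$ and $g^-$. Then $gg^-=1$.

Both operators are composites of operators for $\GL_{2\ell}$ and $U_{2\ell}$. By Lemma \ref{lem:iwahori} and the statement after \eqref{eq:GKC}, the poles of $g$ in $\C^\times$ are simple and lie in $\mathcal Z$. The same argument for $g^-$ shows that the zeros of $g$ are simple and lie in $\{1/\ov X:X\in\mathcal Z\}$.

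The normalized operator takes $\ee f^0$ to a constant multiple of its analogue for $P^-$. So $pg$ is a Laurent polynomial, and every pole of $g$ in $\C^\times$ is a zero of $p$.

\emph{Step 3: the residue field.} We claim that $g$ is finite and nonzero at $0$ and $\infty$, and that
\begin{equation}\label{eq:finitefield}
g(0)/g(\infty)=\gamma(0)\gamma^-(\infty)=q^{-N^2-\ell k^2+2k}.
\end{equation}
The constant terms of the two operators are the averages over $U_P^-\cap K'$ and $U_P\cap K'$. So the middle term is the eigenvalue, on the special line, of the composite of two averaging operators for the finite unitary group.

By Lemma \ref{lem:theta}, the generic constituent of $\theta^{M\cap K_1'}$ lies in a principal series $\Ind(\mu_1,\dots,\mu_N)$ in which each character of order dividing $\ell$ occurs $k$ times. Factor the operators along a gallery of Borel subgroups. Every intermediate principal series has one special line. So the eigenvalue is a product of rank one eigenvalues over the roots $\alpha$ of $U_P$.

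The rank one composite acts by $q_\alpha^{-1}$ if the rank one principal series is irreducible. Otherwise it acts by $1$ on the one-dimensional constituent and by $q_\alpha^{-2}$ on the Steinberg constituent. There are two kinds of roots.
\begin{itemize}
\item For $\alpha=e_i+e_j$, reducibility means $\mu_i\mu_j=1$. By Step 1, the special line belongs to the Steinberg constituent.
\item For $\alpha=2e_i$, reducibility means $\mu_i^2=1$. The special line belongs to the constituent with an $\iota(1,G)$-fixed vector. This is the one-dimensional constituent exactly when $\mu_i=1$.
\end{itemize}
Let $\varepsilon=1$ if $\ell$ is even, and $\varepsilon=0$ otherwise. There are $(\ell k^2-k-\varepsilon k)/2$ pairs $i<j$ with $\mu_i\mu_j=1$. Since $\prod_\alpha q_\alpha=q^{N^2}$, the eigenvalue is
\[
q^{-N^2}\cdot q^{-(\ell k^2-k-\varepsilon k)}\cdot q^{k}\cdot q^{-\varepsilon k}.
\]
This proves \eqref{eq:finitefield}.

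\emph{Step 4: counting.} By Step 3, $g$ has equally many zeros and poles in $\C^\times$. By Step 2, this number is at most $N^2-N$. The quotient $g(0)/g(\infty)$ is the product of the zeros divided by the product of the poles. Its absolute value is therefore at least the square of the product of the $N^2-N$ smallest numbers $|X|^{-1}$, $X\in\mathcal Z$. This lower bound is
\[
\bigl(q^{-k^2\ell(\ell+1)/2}\cdot q^{k}\bigr)^2=q^{-N^2-\ell k^2+2k}.
\]
By \eqref{eq:finitefield}, equality holds. So $g$ has exactly $N^2-N$ poles, and the $N$ remaining points of $\mathcal Z$ have absolute value $q^{1/\ell}$.

The poles now account for all zeros of $p$. By Step 1, none of the remaining points comes from a pair $j\neq j'$. They are therefore the $N$ roots of $\prod_j(1-(-1)^{\ell-1}q^{-1}x_jX^\ell)$.
\end{proof}

\subsection{Root exchange}\label{sec:exchange}
Let $r$ be arbitrary again. Let $w_1,\dots,w_r$ be a basis of $W$ adapted to $B_G$, and let $R=LU_R$ be the stabilizer in $H$ of the flag $\langle w_1,\dots,w_i\rangle\otimes V$. A regular dominant cocharacter of $G^\diamondsuit$ defines $R$. It also defines a second grading of $\mathfrak h$, by \emph{weight}. For a unipotent group, the subscripts $+,0,-$ denote its parts of positive, zero and negative weight.

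We use the deformation of \cite{GGS17}. For the compactness assertion below, compare \cite{LM20}.

\begin{Lem}\label{lem:exchange}
Let $\mathsf G$ be $H$ or $M$. Put $\mathsf U=U^\bullet\cap\mathsf G$ and $\mathsf U^\infty=(U_R\cap\mathsf G)\mathsf U_0$, and extend $\psi$ from $\mathsf U_0$ to $\mathsf U^\infty$ trivially. Let $\mu\ne0$ be a $(\mathsf U^\infty,\psi^{-1})$-functional on a smooth representation. Then
\[
\mu'(v)=\int_{\mathsf U_-}\mu(uv)\,du
\]
exists as an iterated integral and is a nonzero $(\mathsf U,\psi^{-1})$-functional. For spherical $v$ we have $\mu'(v)=\mu(v)$. If $\mathsf G=M$, the integrand is compactly supported on $\mathsf U_-$.
\end{Lem}
\begin{proof}
For real $\tau\ge0$, let $\mathsf U^\tau$ be generated by the root spaces of degree $i$ and weight $j$ with $2i+\tau j>1$. This group is $\mathsf U$ for $\tau=0$, and $\mathsf U^\infty$ for large $\tau$. At a critical value $\tau$, it changes from $\mathsf U^\tau\exp\mathfrak x$ to $\mathsf U^\tau\exp\mathfrak y$. Here $\mathfrak x$ and $\mathfrak y$ are the parts with $2i+\tau j=1$ of negative and positive weight.

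On $\exp\mathfrak x\times\exp\mathfrak y$, the pairing $\psi([\cdot,\cdot])$ is given by $\mathrm{tr}(\ff[x,y])$. It has no left kernel modulo $\varpi$, because $\mathrm{ad}\,\ff$ is injective in positive degrees. (For $M$, use the image of $\ff$ in $\mathfrak m$.) Suppose that $\mu$ is equivariant under $\mathsf U^\tau\exp\mathfrak y$ and that $\mu(\exp(x)v)\ne0$. Then $x$ pairs trivially with every $y\in\mathfrak y$ for which $\exp y$ fixes $v$. So $x$ is bounded, and it is integral if $v$ is spherical. Integration over $\mathfrak x$ gives a functional equivariant under $\mathsf U^\tau\exp\mathfrak x$, which is nonzero by Fourier inversion. Passing through all critical values proves the first two assertions.

For the last assertion, it suffices to treat the factor $\GL(W\otimes V^\Delta)$; the second factor in the split case is identical. Order the basis $w_i\otimes v_j^\Delta$ lexicographically. Then $\mathsf U^\infty$ is the upper unipotent group, and $u\in\mathsf U_-$ is lower unipotent. Write $u\in\mathsf U^\infty tK$ with $t=\mathrm{diag}(t_{ij})$.

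If $\mu(uv)\neq0$, then $|t_{ij}/t_{i,j+1}|$ is bounded above in terms of $v$. Since $u$ fixes $w_i\otimes v_1^\Delta$, we have $|t_{i1}|\ge1$. So all $|t_{ij}|$ are bounded below. Their product is $1$. Hence $t$ is bounded, and so is $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unram}}
The assertions about $\Phi$ were proved in Section \ref{sec:prep}. We compute $\mathcal S\Phi$ for generic parameters.

The group $L$ is a product of blocks $H_i=\GL_{2N}(F_0)$, with one further block $U_{2N}$ if $v$ is inert and $r$ is odd. Put $r_i=(r+1-2i)/2$. Cut each segment of $\theta$ into $r$ consecutive segments of length $\ell$. The centre of the $i$-th piece is the original centre times $\qq^{\ell r_i}$. Let $\theta_L$ be the representation of $\ov{M\cap L}$ induced from these pieces, with the $i$-th pieces placed on $w_i\otimes V$. It is irreducible and has a unique Whittaker functional, as in Proposition \ref{prop:type}.

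By \eqref{eq:GK}, $\theta$ embeds in $\Ind_{\ov{R\cap M}}^{\ov M}\theta_L$. Evaluation at $1$, followed by the Whittaker functional, gives a nonzero functional $\lambda_0$ on $\theta$. By Lemma \ref{lem:exchange} and uniqueness, we may scale $\lambda_0$ so that
\[
\lambda(v)=\int_{U^M_-}\lambda_0(uv)\,du,\qquad\lambda_0(v^0)=1 .
\]

Put $\mathcal F=\lambda_0\circ f^0$ and $\mathcal U=U^\bullet\iota(U_G\times U_G)$, and extend $\psi$ trivially to $\mathcal U$. For $t\in\ov T_G$,
\[
\int_{U_G}\Phi(ut)\,du=\int_{(\mathcal U_+\cap P)U_0^M\bs\mathcal U}\mathcal F(u\iota(1,t))\psi(u)\,du .
\]
Each coefficient of the integrand has compact support, by Section \ref{sec:prep} and the last part of Lemma \ref{lem:exchange}. So we may integrate in any order.

By Lemma \ref{lem:orbits}(3), the $\mathcal U_+$-orbit of the base point in $(U_R\cap P)\bs U_R$ is open. It is also closed, since $\mathcal U_+$ is unipotent. Hence integration over $(\mathcal U_+\cap P)\bs\mathcal U_+$ is the intertwining operator $\Psi\mathcal F(h)=\int_{U_R\cap U_P^-}\mathcal F(uh)\,du$. Our integral becomes
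\[
\int_{U^\bullet_-}\int_{U^\circ_0}\Psi\mathcal F(u_0u_-\iota(1,t))\psi(u_0)\,du_0\,du_- .
\]

Move $u_-$ to the right of $\iota(1,t)$. The Jacobian is $\delta_{B_G}(t)^{1-N}$. The inner integral is now a $(U_RU_0^\bullet,\psi^{-1})$-functional applied to $u_-f^0$. By Lemma \ref{lem:exchange} for $H$, the integration over $U_-^\bullet$ can be omitted.

On $\ov L$ we have $\Psi\mathcal F=c\,\delta_R^{1/2}\mathcal F_L$. Here $c$ is the product \eqref{eq:GK} over the roots of $U_P$ of negative weight, and $\mathcal F_L$ is the spherical section induced from $\theta_L\nu^s$, composed with the Whittaker functional.

By the support argument of Section \ref{sec:prep}, $\mathcal F_L$ is supported on the subgroup where each block determinant has valuation divisible by $\ell$. On this subgroup the blocks commute, by \eqref{eq:torus}, and the spherical vector is the product of those of the blocks. By uniqueness of Whittaker functionals, $\mathcal F_L$ is the product of the corresponding functions for $r=1$, twisted by $|\det|^{-r_i}$ on $H_i$.

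At $\iota(1,t)$, these twists give $\delta_{B_G}(t)^{-1/2}$, while $\delta_R^{1/2}$ gives $\delta_{B_G}(t)^N$. Since $(1-N)+N-\frac12=\frac12$, we obtain
\begin{equation}\label{eq:product}
\mathcal S\Phi(t)=c\prod_i\Phi_i(t_i),
\end{equation}
where $\Phi_i$ is the function for $r=1$ attached to the $i$-th block. This proves the assertion on the support. Propositions \ref{prop:GL} and \ref{prop:U} evaluate the blocks and produce $L(\ell s+\frac12,\pi_0\times\theta)$. In the inert case we use Proposition \ref{prop:GL} with $y_j=x_j$, which is allowed by the specialization argument of Section \ref{sec:prep}.

It remains to collect the factors that do not involve $\omega$. For $0\le i<r$, put
\[
D_i^\pm=\prod_{j=\ell i+1}^{\ell i+\ell}L(2\ell s+j,\theta,\As^{\pm(-1)^{\ell r-j}})^{-1}.
\]
The blocks contribute $(D_0^+)^{\lceil r/2\rceil}(D_0^-)^{\lfloor r/2\rfloor}$.

For $1\le i<r$, consider the roots in $c$ for which the cutting multiplies $u$ in \eqref{eq:GKA} by $\qq^{-\ell i}$, or $u$ in \eqref{eq:GKC} by $q^{-\ell i}$. In the split case they come from $r-i$ pairs of blocks of $M\cap L$. In the inert case they come from $\lfloor(r-i)/2\rfloor$ pairs of distinct blocks, and from one single block if $r-i$ is odd. By \eqref{eq:GKA} and \eqref{eq:GKC}, their contribution in both cases is
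\[
\frac{(D_i^+)^{\lceil(r-i)/2\rceil}(D_i^-)^{\lfloor(r-i)/2\rfloor}}{(D_{i-1}^+)^{\lfloor(r-i)/2\rfloor}(D_{i-1}^-)^{\lceil(r-i)/2\rceil}} .
\]
The product of all these factors is $\prod_{i=0}^{r-1}D_i^+=d_r(s)^{-1}$. \qed

\section{$L$-functions}\label{sec:L}

\subsection{Comparison with $\pi$}
The dual group of $\ov G$ has character lattice $Y_{Q,n}=\{y:B_Q(y,Y)\subset n\Z\}$ and roots $\ell(e_i-e_j)$ \cite{Wei18}. The standard representation of $\SL_r$ extends to it exactly when there is an integer $c$ for which the weights $y^{(i)}=\ell e_i+c(1,\dots,1)$ lie in $Y_{Q,n}$. This means that
\begin{equation}\label{eq:c}
c(a+br)+b\ell\equiv0\pmod n .
\end{equation}
If $\gcd(n,a)$ divides $b$, one can take $c=0$. If $(a,b)=(0,2)$ and $r=n=3$, there is no solution. In such cases the standard parameter of $\pi$ at a split place is defined only up to a scalar.

\begin{Prop}\label{prop:companion}
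Let $\pi_0$ be a companion of $\pi$, and let $\chi_v$ be the central character of the inducing representation of $\pi_v$. The following hold at almost all places, up to the Weyl group.
\begin{enumerate}
\item If $v$ is inert, then $\omega_i=\chi_v(h_{2e_i}(\varpi^\ell))$. If $v$ is split, then $\omega_i/\omega_j=\chi_v(h_{e_i-e_j}(\varpi^\ell))$.
\item Assume \eqref{eq:c}. Then $\pi_0$ can be chosen so that, at split places,
\[
\omega_i=\varkappa_v(\tilde\varpi)\,\chi_v(\tilde y_i).
\]
Here $\varkappa$ is a genuine automorphic character of an abelian cover of $U_1$, the element $\tilde\varpi$ lifts $\varpi$, and the $\tilde y_i$ are Weyl conjugate lifts of the $\varpi^{y^{(i)}}$, specified in the proof.
\end{enumerate}
\end{Prop}
\begin{proof}
The covers $\ov G$ and $\ov G_0$ agree over $G'$. On this group, $\pi_{0,v}$ is a subquotient of a multiple of $\pi_v$. Taking Jacquet modules gives (1).

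For (2), pull back the sum of $\ov{\bG}$ and $\ov{\mathbf C}$ along
\[
\bG\times\bU_1\to\bG\times\bU_1,\qquad(g,z)\mapsto(gz^{-c},z^\ell\det g).
\]
On $\bG$ the pullback is $\ov{\bG}_0$. The cross term of its bilinear form is $-c(a+br)+(ea-b)\ell$, and the value on the cocharacter of $\bU_1$ is $c^2r(a+br)+(ea-b)\ell^2$. Both are divisible by $n$, by \eqref{eq:c} and $n\mid a\ell$. By Lemma \ref{lem:beta}, applied to $\bG\times\bU_1$ and to $\bU_1\times\bU_1$, the preimage of $U_1$ is central.

The functions $\xi(gz^{-c})\vartheta(z^\ell\det g)$ are cusp forms on this cover. Choose an irreducible subrepresentation $\pi_0\boxtimes\varkappa$ of their span. Restricting to $z=1$ shows that $\pi_0$ is a companion of $\pi$. Let $\tilde y_i$ be the image of $(\tilde s_i,\tilde\varpi^{-1})$. It lies over $(\varpi^{y^{(i)}},1)$, so it acts through $\pi_v$ alone. Taking Jacquet modules gives (2).
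\end{proof}

\subsection{Proof of Theorem \ref{thm:theta}}
Here $D=E$ and $M=\mathrm{Res}_{E/F}\GL_{\ell m}$. For Kazhdan-Patterson covers, the result is in \cite{KP84,Cai19}. Our cover of $M$ need not come from a BD extension over $E$, so we adapt their construction.

\subsubsection*{The residue}
Let $T$ be the diagonal torus of $M$. The relations \eqref{eq:steinberg} and the properties of $c_\alpha$ hold at every place. So $(t_\alpha)\mapsto\prod_\alpha h_\alpha(t_\alpha^\ell)$, with $\alpha$ running over the simple roots, is a homomorphism from $(\A_E^\times)^{\ell m-1}$ to the centre of $\ov T(\A)$. It is proper modulo rational points. If an element of its image lies over $T(F)$, then each $t_\alpha^\ell$ is rational, so this element is the rational lift. Hence there is an irreducible unitary $\epsilon^{-1}$-genuine automorphic representation of $\ov T(\A)$ on which the image acts trivially.

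Form the Borel Eisenstein series on $\ov M(\A)$ from this representation, with parameter $\mathbf s$. By \eqref{eq:GK}, the term of its constant term attached to $w$ is the intertwining operator at $S$ multiplied by
\[
\prod_{\alpha>0,\ w\alpha<0}\frac{\zeta_E^S(\ell\langle\mathbf s,\alpha^\vee\rangle)}{\zeta_E^S(\ell\langle\mathbf s,\alpha^\vee\rangle+1)} .
\]
Take the iterated residue at $\ell\langle\mathbf s,\alpha^\vee\rangle=1$ for all simple $\alpha$. The local operators converge and are nonzero there. So exactly the term of the longest element survives. By \cite{MW95}, the residues form a nonzero representation which is square integrable modulo the centre.

Let $\theta$ be an irreducible summand. For almost all $v$, the component $\theta_v$ is the image of the long intertwining operator. It is of type $(\ell,m)_D$ by Proposition \ref{prop:type}.

\subsubsection*{The Fourier coefficient}
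It remains to show that $\Lambda\neq0$. Let $L_0=\mathrm{Res}_{E/F}\GL_\ell^m$. The constant term of $\theta$ along the standard parabolic subgroup with Levi subgroup $L_0$ is nonzero. At an unramified inert place $v$, it factors through the theta representation of $\ov L_{0,v}$, which is irreducible and generic by Lemma \ref{lem:theta}.

By the Bernstein-Zelevinsky filtration (\cite{BZ76}; see \cite{KP84} Section I.5 for covers), this local representation contains a nonzero vector all of whose translates by the product of the mirabolic subgroups die in every proper standard Jacquet module. Let $\varphi\ne0$ be a form in the constant term which is the image of a pure tensor with this vector at $v$.

Expand $\varphi$ in Fourier series, column by column in each block, at a point with trivial $v$-component. Every non-generic term factors through a proper Jacquet module at $v$, applied to a mirabolic translate of our vector. So these terms vanish. If the generic coefficient vanished too, then $\varphi$ would vanish on $L_0(F)\ov L_0(\A^v)$. This set is dense, a contradiction.

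Thus $\theta$ has a nonzero Fourier coefficient along $(\mathsf U^\infty,\psi)$. Here we use the notation of Lemma \ref{lem:exchange} for $\mathsf G=M$, with weights defined by any basis of $W$.

Suppose that, at a critical value $\tau$, the coefficient along $\mathsf U^\tau\exp\mathfrak x$ vanishes identically. Every character of $[\exp\mathfrak x]$ is obtained by conjugating with an element of $\exp\mathfrak y(F)$. So the coefficient along $\mathsf U^\tau$ vanishes, and hence so does the one along $\mathsf U^\tau\exp\mathfrak y$. Therefore $\Lambda=0$ would force the coefficient along $\mathsf U^\infty$ to vanish. This proves that $\Lambda\ne0$. \qed

\begin{thebibliography}{CFGK19}

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne. Central extensions of reductive groups by $\mathbf K_2$. \emph{Publ. Math. IH\'ES}, 94:5--85, 2001.

\bibitem[BF99]{BF99} D. Bump and S. Friedberg. Metaplectic generating functions and Shimura integrals. In \emph{Proc. Sympos. Pure Math.} 66, Part 2. Amer. Math. Soc., 1999.

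\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky. Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field. \emph{Russian Math. Surveys}, 31(3):1--68, 1976.

\bibitem[Cai]{Cai} Y. Cai. Twisted doubling integrals for Brylinski-Deligne extensions of classical groups. arXiv:1912.08068.

\bibitem[Cai19]{Cai19} Y. Cai. Fourier coefficients for theta representations on covers of general linear groups. \emph{Trans. Amer. Math. Soc.}, 371, 2019.

\bibitem[Cai21]{Cai21} Y. Cai. Twisted doubling integrals for classical groups. \emph{Math. Z.}, 297:1075--1104, 2021.

\bibitem[Cas80]{Cas80} W. Casselman. The unramified principal series of $p$-adic groups I. \emph{Compositio Math.}, 40:387--406, 1980.

\bibitem[CFGK19]{CFGK19} Y. Cai, S. Friedberg, D. Ginzburg, and E. Kaplan. Doubling constructions and tensor product $L$-functions: the linear case. \emph{Invent. Math.}, 217:985--1068, 2019.

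\bibitem[GGK]{GGK} F. Gao, N. Gurevich, and E. Karasiewicz. Genuine pro-$p$ Iwahori-Hecke algebras, Gelfand-Graev representations, and some applications. arXiv:2204.13053.

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch, and S. Sahi. Generalized and degenerate Whittaker models. \emph{Compos. Math.}, 153:223--256, 2017.

\bibitem[Gin19]{Gin19} D. Ginzburg. Tensor product $L$-functions on metaplectic covering groups of $GL_r$. arXiv:1908.07720.

\bibitem[HKS96]{HKS96} M. Harris, S. Kudla, and W. J. Sweet. Theta dichotomy for unitary groups. \emph{J. Amer. Math. Soc.}, 9:941--1004, 1996.

\bibitem[Kap19]{Kap19} E. Kaplan. Doubling constructions and tensor product $L$-functions: coverings of the symplectic group. arXiv:1902.00880.

\bibitem[KP84]{KP84} D. Kazhdan and S. J. Patterson. Metaplectic forms. \emph{Publ. Math. IH\'ES}, 59:35--142, 1984.

\bibitem[KS97]{KS97} S. Kudla and W. J. Sweet. Degenerate principal series representations for $U(n,n)$. \emph{Israel J. Math.}, 98:253--306, 1997.

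\bibitem[Li14]{Li14} W.-W. Li. La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. I. \emph{J. Reine Angew. Math.}, 686:37--109, 2014.

\bibitem[LM20]{LM20} E. Lapid and Z. Mao. Local Rankin-Selberg integrals for Speh representations. \emph{Compos. Math.}, 156, 2020.

\bibitem[LR05]{LR05} E. Lapid and S. Rallis. On the local factors of representations of classical groups. In \emph{Automorphic representations, $L$-functions and applications: progress and prospects}. de Gruyter, 2005.

\bibitem[McN12]{McN12} P. McNamara. Principal series representations of metaplectic groups over local fields. In \emph{Multiple Dirichlet series, $L$-functions and automorphic forms}, Progr. Math. 300, 2012.

\bibitem[Mez04]{Mez04} P. Mezo. Metaplectic tensor products for irreducible representations. \emph{Pacific J. Math.}, 215:85--96, 2004.

\bibitem[MW87]{MW87} C. M{\oe}glin and J.-L. Waldspurger. Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques. \emph{Math. Z.}, 196:427--452, 1987.

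\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger. Le spectre r\'esiduel de $GL(n)$. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 22:605--674, 1989.

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge University Press, 1995.

\bibitem[Pat15]{Pat15} S. P. Patel. A theorem of M{\oe}glin and Waldspurger for covering groups. \emph{Pacific J. Math.}, 273, 2015.

\bibitem[PSR87]{PSR87} I. Piatetski-Shapiro and S. Rallis. $L$-functions for the classical groups. In \emph{Lecture Notes in Math.} 1254. Springer, 1987.

\bibitem[Sav04]{Sav04} G. Savin. On unramified representations of covering groups. \emph{J. Reine Angew. Math.}, 566:111--134, 2004.

\bibitem[Suz98]{Suz98} T. Suzuki. Distinguished representations of metaplectic groups. \emph{Amer. J. Math.}, 120:723--755, 1998.

\bibitem[Tak16]{Tak16} S. Takeda. Metaplectic tensor products for automorphic representation of $\widetilde{GL}(r)$. \emph{Canad. J. Math.}, 68:179--240, 2016.

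\bibitem[Wei18]{Wei18} M. Weissman. L-groups and parameters for covering groups. \emph{Ast\'erisque}, 398:33--186, 2018.

\bibitem[Zel80]{Zel80} A. V. Zelevinsky. Induced representations of reductive $p$-adic groups II. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 13:165--210, 1980.

\end{thebibliography}
\end{document}
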